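# The Poisson Hypothesis for queueing networks with arbitrary routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinrock's Poisson Hypothesis says that if the flow into each node of a queueing network is a sum of many small flows, then in equilibrium the nodes behave as independent M/G/1 queues. For networks with feedback and general service times it has been proved under mean-field symmetry. We prove it for open and closed single-class networks with any routing matrix whose entries are small, at all but a vanishing fraction of the nodes. There is no condition on the geometry, size, mixing time or route lengths of the network. Loads may lie in any compact subset of $(0,1)$. Service times need a moment of order above two, but no density. For closed networks we also show that the predicted throughput is asymptotically exact, even in heavy traffic or with bottlenecks.

## 1. Introduction

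### 1.1 The hypothesis

A generalized Jackson network has FIFO single-server nodes $1,\dots,M$. Service times at node $i$ are i.i.d. with law $F_i$ on $(0,\infty)$ and mean $m_i$. After service at $i$, a customer moves to $j$ with probability $p_{ij}$ and leaves with probability $p_{i0}=1-\sum_{j\ge1}p_{ij}$. Put $P=(p_{ij})_{i,j\geq 1}$.

- In an *open* network, $P$ has spectral radius below one and node $i$ has an external Poisson input of rate $\alpha_i\ge0$.
- In a *closed* network, $P$ is stochastic and irreducible, $\alpha=0$, and there are $N$ customers.

We consider any stationary version of the Markov process of queue lengths and residual service times. Uniqueness is not assumed. Let $Q_i$ be the number of customers at $i$ at time $0$, and let $A_i,D_i$ be the arrival and departure processes.

Let $\pi_{F,x}$ be the stationary law of the number of customers in an M/G/1 queue with arrival rate $x$ and service time $S\sim F$ of mean $m$. Its mean is given by the Pollaczek–Khinchine formula
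$$L_F(x)=xm+\frac{x^2\,\mathbb ES^2}{2(1-xm)},$$
with $L_F(x)=\infty$ if $xm\ge1$. The *predicted rates* $\lambda_i$ solve
$$\lambda=\alpha+P^\top\lambda. \tag{1}$$
In a closed network the free scalar in (1) is fixed by $\sum_iL_{F_i}(\lambda_i)=N$. By flow balance the true stationary rates are $\theta\lambda_i$ for some $\theta$. For open networks $\theta=1$. For closed networks $\theta$ is unknown.

The Poisson Hypothesis [8], as stated by Rybko and Shlosman [12], predicts independent queues with laws $\pi_{F_i,\lambda_i}$ whenever each internal flow is a small fraction of the total flow into its target node.

### 1.2 Previous results

For exponential service times there are explicit product formulas. For general service times and networks with feedback, the results known to us concern networks made of large groups of interchangeable servers. Early work is surveyed in [6].

- **The closed complete graph with identical servers.** Stolyar [16] treated constant service times. For general service times, Karpelevich and Rybko [7] obtained the limiting nonlinear Markov process, and Rybko and Shlosman [12] proved that it relaxes. Pirogov, Rybko, Shlosman and Vladimirov [10] completed the proof for the stationary law. They require a moment of order above two, a smooth positive density and conditions on the hazard rate.
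- **Many copies of a fixed network, with uniform routing between copies.** Rybko and Shlosman [13] treated this under similar conditions, including open networks with countably many node types. They sketched the closed case.
- **Several customer classes.** In mean-field networks the hypothesis holds at low load [14] and can fail at high load [15].

Heavy-traffic results of a related kind are known for a network of fixed size [4] and for exchangeable Jackson networks [1].

The mean-field proofs let $M\to\infty$ on a finite time interval and then study the limiting dynamics. For a general $P$ there need be no limiting dynamics. Moreover, the time needed to cross the network can be arbitrarily longer than the time over which a mean-field approximation is controlled.

### 1.3 Results

We consider a sequence of networks and suppress its index. Fix $K\ge1$ and $\eta\in(0,1]$.

- **(H1)** $\delta:=\max_{i,j\ge1}p_{ij}\to0$.
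- **(H2)** All service laws lie in a fixed weakly compact family $\mathcal S$ of laws on $(0,\infty)$ with $\mathbb ES^{2+\eta}\le K$.
- **(H3)** $\lambda_i\ge1/K$ for all $i$.
- **(H4)** $\lambda_im_i\le1-1/K$ for all $i$.

Any finite family of laws with a moment of order above two satisfies (H2). Under (H2) the means are bounded below by some $m_*>0$, so $\lambda_i\le1/m_*$. Given (H2) and (H3), condition (H1) is therefore equivalent to the small-flow condition $\max_{i,j}\lambda_jp_{ji}/\lambda_i\to0$.

**Theorem 1.** *For closed networks satisfying (H1)–(H3), $\theta\to1$.*

**Theorem 2.** *For open or closed networks satisfying (H1)–(H4):*

*(a) $\displaystyle \frac1M\sum_i|\mathbb EQ_i-L_{F_i}(\lambda_i)|\to0$.*

*There are sets $\mathcal T$ of nodes with $|\mathcal T|/M\to1$ such that the following holds for every fixed $k$ and every choice of distinct $i_1,\dots,i_k\in\mathcal T$.*

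*(b) The total variation distance between the law of $(Q_{i_1},\dots,Q_{i_k})$ and $\bigotimes_a\pi_{F_{i_a},\lambda_{i_a}}$ tends to zero.*

*(c) Suppose no law in $\mathcal S$ is arithmetic, that is, carried by some $h\mathbb Z$. Then, along any subsequence on which the $\lambda_{i_a}$ converge, $(A_{i_1},\dots,A_{i_k})$ converges in law to independent homogeneous Poisson processes with the limiting rates.*

*(d) If no law in $\mathcal S$ is arithmetic and $\delta\le K/M$, then (b) and (c) hold with $\mathcal T$ replaced by the set of all nodes.*

Except in (d), no relation between $\delta$ and $M$ is imposed. The theorems cover all connected regular graphs of growing degree, arbitrarily long chains or rings of wide layers, and clusters joined by arbitrarily weak links.

By (a) and Little's law, the mean sojourn time in an open network is $(1+o(1))\sum_iL_{F_i}(\lambda_i)/\sum_i\alpha_i$, however long the routes are. The set $\mathcal T$ is invariant under all symmetries of the stationary network, so in transitive examples it contains every node.

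The restriction in (c) is necessary. A closed network with unit service times has a stationary regime in which all arrivals lie in one random coset of $\mathbb Z$. We do not prove that the exceptional set is empty in general, and we make no claim about relaxation times.

### 1.4 Method

We prove two opposite inequalities. Sections 2–5 show that the network as a whole is asymptotically no more congested than predicted. This is the main step. We bound the lag of the network behind an ideal schedule by a last-passage functional along a time-reversed customer route. Service noise has short memory and is handled by path counting, in the spirit of greedy lattice animals [9]. Routing noise can have arbitrarily long memory. We absorb it into an auxiliary network with an explicit stationary law, using the balance idea behind Whittle networks [17].

Section 6 shows that no node is asymptotically less congested than an M/G/1 queue with the same arrival rate. It combines a cavity argument (compare [3]) with Rolski's inequality [11], whose equality case we identify. The two inequalities force near-equality at most nodes, and the equality case gives the theorems.

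## 2. The global bound and its reduction to discrete time

**Proposition 3.** *Assume (H1)–(H3). For closed networks, $\liminf\theta\ge1$. For open networks that also satisfy (H4), $\sum_i\mathbb EQ_i\le\sum_iL_{F_i}(\lambda_i)+o(M)$.*

In a *slotted* network, service times are positive integers, and node $j$ receives a Poisson($\alpha_j$) number of external customers at each time $t=1,2,\dots$. The initial customers and their service requirements are nonrandom. Write $A_j(t),D_j(t)$ for the numbers of arrivals and departures in $(0,t]$.

**Proposition 4.** *Fix $K,\eta$ and $\Delta\ge0$. Consider slotted networks with $\delta\to0$, $\mathbb ES^{2+\eta}\le K$, and a solution $\lambda$ of (1) with $1/K\le\lambda_j\le1$. Put $r_j=(1+\Delta)\lambda_j$, assume $r_jm_j<1$, and let $L_j=L_{F_j}(r_j)$.*

*(a) If the networks are closed, $\Delta=0$ and $N\ge\sum_jL_j$, then, uniformly in the initial state,*
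$$\liminf_{t\to\infty}\frac{\sum_j\mathbb ED_j(t)}{t\sum_j\lambda_j}\ge1-o(1).$$

*(b) If they are open and initially empty, and $\Delta>0$, then*
$$\limsup_{t\to\infty}\sum_j\mathbb EQ_j(t)\le\sum_jL_j+o(M).$$

*Proof of Proposition 3 from Proposition 4.* Attach the $n$-th service time and the $n$-th routing decision to each node. The $n$-th arrival and departure times at $j$ satisfy $d_{j,n}=\max(a_{j,n},d_{j,n-1})+S_{j,n}$. By induction over departure epochs, lengthening services and delaying external arrivals delays every departure. This monotonicity is classical [2].

Fix a small $h>0$. Round all service times and external arrival times up to multiples of $h$, and take $h$ as the time unit. With $c=1+h/m_*$, rounding multiplies the first two service moments by at most $c$ and $c^2$. So it replaces $L_F(x)$ by at most $L_F(cx)$.

In the closed case, condition on the initial state and apply (a) with rates $h\lambda/c$. Fatou's lemma gives $\liminf\theta\ge1/c$. Let $h\to0$.

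In the open case, apply (b) with rates $h\lambda$ and $\Delta=h$. At any time, the original network started empty holds at most the population of the slotted network plus the external arrivals since the last multiple of $h$. By (H4), its mean population at large times is at most $\sum_iL_{F_i}(\lambda_i)+O(hM)+o(M)$.

The empty state is a regeneration state and is accessible from every state. Hence the stationary law is the time-average limit from the empty state, and it obeys the same bound by Fatou's lemma. Let $h\to0$. ∎

**Notation for Sections 3–5.** We work with slotted networks. Constants $C$ depend only on $K$ and $\eta$. Constants $C_0$ may depend on everything except $t$ and the randomness. Vector inequalities are coordinatewise.

Draw each customer's service time at a node when it arrives there. Let $\mathcal F_t$ be the history up to time $t$, trivial for $t\le0$. Departures at time $t$ are then $\mathcal F_{t-1}$-measurable. Put
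$$\Lambda(t)=\alpha t+P^\top D(t),\qquad a(t)=\Lambda(t)-\Lambda(t-1),\qquad \xi(t)=A(t)-A(t-1)-a(t),$$
with $\xi(t)=0$ for $t\le0$. The $\xi(t)$ are martingale differences. Since $1/K\le\lambda_j\le1$,
$$a_j(t)\le\alpha_j+\sum_kp_{kj}\le K.$$
Independence of the routing decisions gives, for $w_j\ge0$,
$$\mathbb E\Big[\exp\sum_jw_j\big(A_j(t)-A_j(t-1)\big)\,\Big|\,\mathcal F_{t-1}\Big]\le\exp\Big(K\sum_j(e^{w_j}-1)\Big). \tag{2}$$

## 3. Absorbing the routing noise

The accumulated noise $A(t)-\Lambda(t)$ is unbounded. The next lemma writes it as a change of schedule $H$, a remainder $Z$ and a term with short memory. The change of schedule never asks for more than a slight speed-up. Local averages of $Z$ are almost nonnegative, up to a deficit $y$ that is paid for by an immediate slow-down.

**Lemma 5.** *Let $\varepsilon\in(0,1)$ and let $\delta$ be small enough in terms of $K,\varepsilon$. There are integrable random vectors $H(t),Z(t)$ and $y(t)\ge0$ for $t\in\mathbb Z$, a nonrandom vector $z\ge0$, and numbers $b_k\in[0,e^{-k}]$ such that*
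$$z+A(t)-\Lambda(t)=(I-P^\top)H(t)+Z(t)+\hat\xi(t)\quad(t\ge0),\qquad \hat\xi(t):=\sum_{k\ge0}b_k\xi(t-k), \tag{3}$$
$$P^\top\big(Z(t)+y(t)\big)\ge-2\varepsilon,\qquad H(t+1)\le H(t)-y(t)+2\varepsilon. \tag{4}$$
*Moreover $H(t)=0$ for $t\le0$, $\mathbb EH(t)=0$, $\mathbb EZ(t)=z$, $\mathbb Ey(t)\le\varepsilon$ and $\sum_jz_j\le2\varepsilon M$.*

*Proof.* **Step 1: a measure on $\mathbb Z^M$.** Define $\beta$ and weights $c_b$, for $b\in\{1,-1,-2,\dots\}$, by
$$e^{\beta-1}=16K/\varepsilon,\qquad c_1=Ke^{\beta+1},\qquad c_{-b}=\varepsilon2^{-b-2}\quad(b\ge1).$$
Choose $\gamma\in(0,1]$ with $c_1(e^\gamma-1)\le\varepsilon/2$.

The set $G=\{n\in\mathbb Z^M:P^\top n\ge-\varepsilon\}$ is increasing. For each $n$ choose $y^*(n)\in\mathbb Z_+^M$ of least $\ell^1$ norm with $n+y^*(n)\in G$, and call that norm $d(n)$. With $e_j$ the unit vectors,
$$0\le d(n-e_j)-d(n)\le1,\qquad d\big(n+y_j^*(n)e_j\big)\le d(n)-y_j^*(n). \tag{5}$$
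Let $\Phi_0(n)\propto e^{-\gamma|n|_1}$ and $\Phi(n)\propto\Phi_0(n)e^{-\beta d(n)}$ be probability measures.

The measure $\Phi_0$ is a centred product measure, and $\sum_jp_{ji}^2\le K\delta$. By Chebyshev's inequality each of the $M$ constraints defining $G$ has $\Phi_0$-probability at least $1-C_\varepsilon\delta$, where $C_\varepsilon$ depends only on $K,\varepsilon$. Harris's inequality gives $\Phi_0(G)\ge(1-C_\varepsilon\delta)^M$. Also $\Phi\le\Phi_0/\Phi_0(G)$. Jensen's inequality now gives, for $0<s<\gamma/2$,
$$s\,\mathbb E_\Phi\sum_jn_j\le\log\mathbb E_\Phi e^{s\sum_j n_j}\le C_\varepsilon M(s^2+\delta).$$
Taking $s=\sqrt\delta$, we get $\mathbb E_\Phi\sum_jn_j\le\varepsilon M$ for small $\delta$. Since $d$ is nonincreasing, $\mathbb E_\Phi n_j\ge0$.

**Step 2: a Markov chain preserving $\Phi$.** Put $e_0=0$, $f_{0k}=\alpha_k$, $f_{00}=0$ and $f_{jk}=\lambda_jp_{jk}$ for $j\ge1$. By (1), $\sum_kf_{jk}=\sum_kf_{kj}$ for each $j\in\{0,\dots,M\}$. Consider the continuous-time chain with moves
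$$n\to n-be_j+be_k\quad\text{at rate}\quad c_bf_{jk}\,\frac{\Phi(n-be_j)}{\Phi(n)}.$$
For bounded $\varphi$, the $\Phi$-mean of its generator applied to $\varphi$ is
$$\sum_bc_b\sum_n\Phi(n)\sum_{j,k}f_{jk}\big[\varphi(n+be_k)-\varphi(n+be_j)\big]=0.$$
The $\Phi$-mean of the jump rate is finite, even when jumps are weighted by their size. So the chain started from $\Phi$ is nonexplosive and stationary.

Since $\alpha=(I-P^\top)\lambda$, its drift is $-(I-P^\top)\zeta(n)$, where
$$\zeta_j(n)=\lambda_j\sum_bc_b\,b\Big[\frac{\Phi(n-be_j)}{\Phi(n)}-1\Big],\qquad\mathbb E_\Phi\zeta=0.$$
By (5), the term $b=1$ of this sum is at most $\varepsilon/2$. The terms $b<0$ add up to at most $\varepsilon/2$. If $y=y_j^*(n)\ge1$, they add up to at most
$$\varepsilon/2-c_{-y}\,y\,e^{(\beta-\gamma)y}\le\varepsilon/2-2Ky.$$
Hence
$$\zeta\le\varepsilon-2y^*,\qquad\text{and so}\qquad\mathbb E_\Phi y^*\le\varepsilon/2. \tag{6}$$

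**Step 3: feeding the network's noise to the chain.** Let $R_j(t)$ be independent variables with laws $(p_{jk})_{k\ge0}$. The network uses $R_j(t)$ as the destination if $j$ has a departure at time $t$, and ignores it otherwise. Construct the chain $n(u)$, $u\ge0$, with $n(0)\sim\Phi$ independent of the network, as follows.

- The moves with $b=1$ out of a node $j\ge1$ have total rate at least $K^{-1}c_1e^{-\beta-\gamma}\ge1$. Generate a part of rate one by an independent Poisson clock. At its first ring in $(t-1,t]$ use the destination $R_j(t)$.
- Give each external customer entering $k$ at time $t$ an independent standard exponential variable $E$. If $E\le1$, it triggers the move $n\to n+e_k$ at time $t-1+E$. These triggers form a Poisson process of rate $\alpha_ke^{-s}\le c_1\alpha_k$ at time $t-1+s$.
- Generate all remaining moves and destinations with fresh randomness.

In its own filtration, $n(\cdot)$ is the stationary chain of Step 2.

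Now condition on all the network's variables, including the unused $R_j(t)$. At time $t-1+s$, with $0<s\le1$, a given clock has not yet rung in this interval with probability $e^{-s}$. A given external customer has not yet triggered with the same probability. So the derivative of the conditional mean of $n$ is the conditional mean of $-(I-P^\top)\zeta$, plus
$$e^{-s}\Big[\sum_{j\ge1}\big(e_{R_j(t)}-P^\top e_j\big)+(\text{external arrivals at }t)-\alpha\Big].$$
Averaging over the unused $R_j(t)$ turns the bracket into $\xi(t)$.

Let $\bar n(u),\bar\zeta(u),\bar y(u)$ be the conditional means of $n(u),\zeta(n(u)),y^*(n(u))$ given the whole trajectory of the network. For $u<0$ let them be the means under $\Phi$. Put $\bar H(u)=\int_0^u\bar\zeta$ and $\phi(s)=1-e^{-\min(s^+,1)}$. We have shown that
$$\bar n(u)=\mathbb E_\Phi n-(I-P^\top)\bar H(u)+\sum_{t\ge1}\phi(u-t+1)\,\xi(t). \tag{7}$$

**Step 4: smoothing.** Put $c=1-e^{-1}>1/2$ and $v^\sharp(u)=c^{-1}\int_0^\infty e^{-s}v(u-s)\,ds$. Set
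$$H=\bar H^\sharp,\qquad Z=\bar n^\sharp,\qquad y=\bar y^\sharp,\qquad z=c^{-1}\mathbb E_\Phi n.$$
Then (7) gives (3) with $b_k=1-\phi^\sharp(k+1)\in[0,e^{-k}]$. The first part of (4) follows from $n+y^*(n)\in G$.

By (6), $H'\le2\varepsilon-2y$. Also $y(t+s)\ge e^{-s}y(t)$ for $s\geq0$. Integrating gives $H(t+1)-H(t)\le2\varepsilon-2c\,y(t)$, which proves the second part of (4). The statements about means follow from stationarity. ∎

## 4. Estimates at one node

Let
$$Y_j(t)=Q_j(0)+A_j(t)-D_j(t+1)$$
be the number of customers present at $j$ at time $t$ who have not left by time $t+1$.

Fix an integer $T\ge1$ and let $t>T$. Let $Y_j^T(t)$ be the same quantity for a queue that receives only the arrivals to $j$ in $(t-T,t]$, with the same service times. Writing $\Lambda_j(s,t]=\Lambda_j(t)-\Lambda_j(s)$, put
$$B_j(t)=\max_{t-T\le s\le t}\big(\Lambda_j(s,t]-r_j(t-s)\big),\qquad g_j(t)=\max\big(Y_j^T(t)+r_j-B_j(t),\,-T^{3/4}\big).$$
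Thus $g_j$ measures the part of the queue that is not explained by excess input intensity.

**Lemma 6.** *Let $T$ be fixed and large enough in terms of $K,\varepsilon$, and put*
$$G_i(t)=\Big(\sum_jp_{ji}\big(g_j(t)-L_j-\varepsilon\big)\Big)^+.$$
*As $\delta\to0$, uniformly in the network, the nodes $i,j\geq1$, the time $t$ and the past,*
$$\mathbb E[g_j(t)\mid\mathcal F_{t-T}]\le L_j+\varepsilon+o(1),\qquad\mathbb E[G_i(t)\mid\mathcal F_{t-T}]=o(1).$$

*Proof.* **A control problem.** Drop the index $j$. Consider one initially empty queue that receives Poisson($a(u)$) customers at times $u=1,\dots,T$. A controller chooses $a(u)\in[0,K]$ as a function of the queue's past. Define $Y,B,g$ at time $T$ as above. We claim that every strategy gives
$$\mathbb Eg\le L+CT^{-1/4}. \tag{8}$$

Put $B(0)=0$ and $B(u)=(B(u-1)+a(u)-r)^+$, so that $B(T)=B$. Let $\sigma(u)=ru+B(u)$. Then $\sigma(u)-\sigma(u-1)\ge a(u)$. Take a unit Poisson process $\Pi$ on $\mathbb R$ marked with service times. Realize the arrivals at time $u$ as its points in $(\sigma(u)-a(u),\sigma(u)]$, served in increasing order.

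Compare this with the stationary M/G/1 queue in which each point $x$ arrives at time $x/r$. Service times are integers, so rounding its arrival times up to integers merely rounds its departure times up. A point used at time $u$ in the controlled queue has $x>r(u-1)$, so $\lceil x/r\rceil\ge u$. The controlled queue therefore has fewer customers, in the same order, arriving no later. Consequently
$$Y\le\tilde Y+\Pi(rT,\sigma(T)],$$
where $\tilde Y$ counts the M/G/1 customers present at $T$ who have not left by $T+1$. We have $\mathbb E\tilde Y=L-r$.

Now $\sigma(T)$ is a stopping time of $\Pi$ with values in $[rT,rT+KT]$. So $\mu=\Pi(rT,\sigma(T)]-B$ has mean zero and $\mathbb E\mu^4\le CT^2$. Since $g\le\tilde Y+r+\mu+\mu^4T^{-9/4}$, (8) follows. Take $T$ so large that $CT^{-1/4}\le\varepsilon$.

**Back to the network.** We have $g_j(t)\le1+A_j(t-T,t]$. By (2), truncating $g_j$ from above at a large constant changes its conditional mean by a uniformly small amount. So we may assume $|g_j|\le c$ for a fixed $c$.

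Let $h_{j,u}$ be the optimal value of the control problem after $u$ steps, evaluated at node $j$'s actual history in $(t-T,t-T+u]$. The controls may be restricted to the finitely many possible values of $a_j$. Then $|h_{j,u}|\le c$, $h_{j,T}=g_j(t)$ and $h_{j,0}\le L_j+\varepsilon$.

Given the past, the number of arrivals at $j$ in one step is a Poisson variable plus independent Bernoulli variables. By Le Cam's inequality its law is within total variation $\sum_kp_{kj}^2\le K\delta$ of Poisson($a_j$). By dynamic programming, the conditional mean of each increment of $h_{j,u}$ is therefore at most $2cK\delta$. This proves the first assertion.

For the second, apply the Efron–Stein inequality to one increment of $\sum_jp_{ji}h_{j,u}$, given the past. Changing a destination from $j$ to $j'$ changes the sum by at most $2c(p_{ji}+p_{j'i})$, where an exit contributes zero. Changing the external arrivals and new service times at $j$ changes it by at most $2cp_{ji}$. So the conditional variance is at most
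$$Cc^2\sum_j\Big(1+\sum_kp_{kj}\Big)p_{ji}^2\le Cc^2\delta.$$
Hence $\mathbb E[G_i(t)\mid\mathcal F_{t-T}]\le Cc\,(T\delta+\sqrt{T\delta})$. ∎

Next we account for busy periods longer than $T$. Put $\chi=\eta/(8+2\eta)$. For $\ell\in\{T,2T,4T,\dots\}$, call the window $(u-3\ell,u]$ *bad for $j$* if either of the following exceeds $\ell^{1-\chi}$:

- the sum of $\xi_j$ over some subinterval of the window;
- the sum of $S-m_j$ over some consecutive customers who arrive at $j$ in the window.

Let $W_j^\ell(u)=\big(A_j(u-3\ell,u]+2\ell\big)\mathbf 1_{\text{bad}}$. This variable is $\mathcal F_u$-measurable.

**Lemma 7.** *We have*
$$\mathbb E\big[e^{W_j^\ell(u)/\ell}-1\mid\mathcal F_{u-3\ell}\big]\le C\ell^{-1-2\chi}. \tag{9}$$
*For each $j$ and $t>T$ there are random $s=s_j(t)\in\{0,\dots,t\}$ and $E_j(t)\ge0$ with*
$$Y_j(t)\le\Lambda_j(s,t]-r_j(t+1-s)+g_j(t)+E_j(t)+C_0\mathbf 1_{s=0}. \tag{10}$$
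*If $t-s\le T$, then $E_j(t)=0$. If $\ell<t-s\le2\ell$, then $E_j(t)\le5\ell^{1-\chi}+W_j^\ell(u)$ for every integer $u\in[t,t+\ell)$.*

*Proof.* By (2), the event that the window has more than $9K\ell$ arrivals contributes an exponentially small amount to (9). Off this event $W_j^\ell/\ell\le C$. Badness then requires a fluctuation of size $\ell^{1-\chi}$ in one of two martingales, each with at most $9K\ell$ steps and bounded conditional moments of order $2+\eta$. By the Doob and Burkholder inequalities this has probability at most $C\ell^{(2+\eta)(\chi-1/2)}=C\ell^{-1-2\chi}$. This proves (9).

If $Y_j$ vanishes at some time in $[t-T,t]$, then $Y_j(t)=Y_j^T(t)$. In this case (10) holds with $s$ the maximizer in $B_j(t)$ and $E_j(t)=0$.

Otherwise let $s<t-T$ be the last zero of $Y_j$ before $t$. During $[s+1,t+1]$ the server works continuously on customers who arrived after $s$. Suppose it completes $n$ of them, so that $Y_j(t)=A_j(s,t]-n>0$. The first $n+1$ of them arrived by time $t$, and their total service time exceeds $t-s$. Let $\Theta$ be their sum of $S-m_j$. Since $r_j\le1/m_j\le1$ and $n\ge0$,
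$$n\ge r_j(t+1-s)-2-\min(\Theta^+,t-s).$$
As $g_j\ge-T^{3/4}$, (10) holds with
$$E_j(t)=\big(A_j(s,t]-\Lambda_j(s,t]\big)^++\min(\Theta^+,t-s)+2+T^{3/4}.$$
This obeys the stated bound because $(s,t]\subset(u-3\ell,u]$ and $\chi<1/4$.

If $Y_j$ has no zero, the same argument applies with $s=0$. The extra cost is at most the initial queue length plus the initial workload. If nobody has arrived, take $\Theta=0$. ∎

## 5. Proof of Proposition 4

The following lemma bounds the total of rare errors along a fixed route, simultaneously for all ways of timing the route. It needs no independence between nodes.

**Lemma 8.** *Let $\ell\ge1$ be an integer and $\kappa\in(0,1]$. Let $W_j(u)\ge0$ be $\mathcal F_u$-measurable, with*
$$\mathbb E\big[e^{W_j(u)/\ell}-1\mid\mathcal F_{u-3\ell}\big]\le\kappa^2/(2\ell).$$
*Fix $t$ and nodes $i_1,\dots,i_R$, not necessarily distinct. There is $\Gamma\ge0$ with $\mathbb E\Gamma\le9\kappa R$ such that*
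$$\sum_{a=1}^kW_{i_{n_a}}(u_a)\le\Gamma+3\kappa(t-u_k)$$
*for all chains $1\le n_1<\dots<n_k\le R$, $\ t\ge u_1>\dots>u_k$, with $u_a\in t+\ell\mathbb Z$.*

*Proof.* First restrict the $u_a$ to one residue class modulo $3\ell$. Put $\omega_a=W_{i_{n_a}}(u_a)/\ell$, and give a chain the penalty $\kappa(n_k+t-u_k)/\ell$. Let $\Gamma'$ be the supremum of $\sum_a\omega_a$ minus the penalty, where the empty chain has value zero.

Expand $\prod_a(1+(e^{\omega_a}-1))$. A subchain has no larger penalty than the chain, so
$$e^{\Gamma'}-1\le\sum_{\text{nonempty chains}}e^{-\kappa(n_k+t-u_k)/\ell}\prod_a(e^{\omega_a}-1).$$
By successive conditioning, the product has mean at most $(\kappa^2/2\ell)^k$. Summing the exponential factor over the first point gives at most $2R/\kappa$. Summing it over each later increment gives at most $\ell/\kappa^2$. Hence
$$\mathbb E\Gamma'\le\frac{\kappa^2}{2\ell}\cdot\frac{2R}{\kappa}\sum_{k\ge1}2^{1-k}=\frac{2\kappa R}{\ell}.$$
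Take $\Gamma$ to be the sum of $\ell\Gamma'+\kappa R$ over the three residue classes. ∎

Fix a small $\varepsilon>0$. Choose $T$ as in Lemma 6, and also with $T^{-\chi}\le\varepsilon$. Then let $\delta$ be small.

**The lag.** Let $L=(L_j)$. Put $w=0$ in the open case, and $w=(N-\sum_jL_j-\sum_jz_j)/M\ge-2\varepsilon$ in the closed case. There is a vector $H^0$ with
$$(I-P^\top)H^0=Q(0)-L-z-w\mathbf 1.$$
In the closed case this is because $P$ is irreducible and the right side sums to zero. Define, for $t\ge-1$,
$$U(t)=(t+1)\lambda-D(t+1)+H^0+H(t)-y(t).$$
By (3), (1) and the definition of $Y$,
$$U(t)=(t+1)\lambda-\Lambda(t)+Y(t)-L-w\mathbf 1-Z(t)-y(t)-\hat\xi(t)+P^\top\big(H^0+H(t)\big),$$
$$P^\top U(s-1)=s\lambda-\Lambda(s)+P^\top\big(H^0+H(s-1)-y(s-1)\big).$$
By (4), $H(t)-H(s-1)+y(s-1)\le2\varepsilon(t+1-s)$ for $s\le t$.

Subtract the two identities and use (10). With $t'_j=s_j(t)-1<t$, we obtain for $t>T$
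$$U_j(t)\le\big(P^\top U(t'_j)\big)_j+(C\varepsilon-\Delta)\lambda_j(t-t'_j)+E_j(t)+x_j(t)+C_0\mathbf 1_{t'_j=-1}, \tag{11}$$
where
$$x_j(t)=g_j(t)-L_j-\varepsilon-Z_j(t)-y_j(t)-\hat\xi_j(t).$$

**Iteration along a reversed route.** Put
$$q_{ij}=\frac{\lambda_jp_{ji}}{\lambda_i},\qquad V_i(t)=\frac1{\lambda_i}\sum_jp_{ji}U_j(t),\qquad\psi_i(t)=\frac1{\lambda_i}\sum_jp_{ji}x_j(t),$$
where $j$ ranges over $1,\dots,M$. In the open case we also allow $i=0$, with $\lambda_0=\sum_j\lambda_jp_{j0}$. The kernel $q$ is substochastic. Averaging (11) gives
$$V_i(t)\le\psi_i(t)+\sum_jq_{ij}\Big[V_j(t'_j)+(C\varepsilon-\Delta)(t-t'_j)+KE_j(t)+C_0\mathbf 1_{t'_j=-1}\Big]. \tag{12}$$
For $-1\le t\le T$ we have $V_j(t)\le C_0$, by (4).

Let $i_0=i,i_1,i_2,\dots$ be a possibly killed Markov chain with kernel $q$, independent of the network. Let $R$ be the minimum of $t$ and its number of steps. Put $t_0=t$ and $t_n=s_{i_n}(t_{n-1})-1$. Stop at the first $n=\nu$ for which $t_n\le T$ or $n=R$. Iterating (12), with $\mathbf E$ the average over the route only,
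$$V_i(t)\le\psi_i(t)+\mathbf E\Big[\Sigma+(C\varepsilon-\Delta)(t-t_\nu)+C_0\mathbf 1_{t_\nu\le T}\Big], \tag{13}$$
where
$$\Sigma=\sum_{n=1}^\nu\Big(KE_{i_n}(t_{n-1})+\psi_{i_n}(t_n)\mathbf 1_{t_n>T}\Big).$$

**The errors along a route.** We claim that for each fixed route there is $\Gamma\ge0$ with
$$\Sigma\le\Gamma+C\varepsilon(t-t_\nu),\qquad\mathbb E\Gamma\le C\varepsilon R. \tag{14}$$
By (4), for $j\ge1$ and $v>T$,
$$\psi_j(v)\le K\Big(2\varepsilon+G_j(v)+\sum_{k\ge0}e^{-k}\big|(P^\top\xi(v-k))_j\big|\Big).$$
The term $2K\varepsilon$ is acceptable because $\nu\le t-t_\nu$. Three kinds of terms remain.

1. *The terms $E$.* Consider the steps at which Lemma 7 uses the scale $\ell$. Each moves back in time by more than $\ell$. So rounding their starting times $t_{n-1}$ up to $t+\ell\mathbb Z$ gives distinct points. By (9), Lemma 8 applies to $W^\ell$ with $\kappa=C\ell^{-\chi}$. These values of $\kappa$ sum to at most $CT^{-\chi}\le C\varepsilon$. The terms $5\ell^{1-\chi}$ add up to at most $5T^{-\chi}(t-t_\nu)$.

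2. *The terms $G$.* Let $W_j(u)=T\max\{G_j(v):u-T<v\le u,\ v>T\}$, with $\max\emptyset=0$. By Lemma 6, $\mathbb E[W_j(u)\mid\mathcal F_{u-3T}]=o(1)$. Also
$$W_j(u)/T\le K+\sum_kp_{kj}A_k(u-2T,u],$$
so $\mathbb E[e^{2W_j(u)/T}\mid\mathcal F_{u-3T}]$ is bounded, by (2). Thus for small $\delta$, Lemma 8 applies with $\ell=T$ and $\kappa=\varepsilon$. A block $(u-T,u]$ contains at most $T$ of the times $t_n$. Their terms $G_{i_n}(t_n)$ add up to at most $W_{i_n}(u)$ for one of these $n$.

3. *The terms $\xi$.* The variable $W_j(u)=|(P^\top\xi(u))_j|$ has conditional second moment at most $\sum_kp_{kj}^2a_k(u)\le K^2\delta$. Its conditional exponential moments are bounded, by (2). So for small $\delta$, Lemma 8 applies with $\ell=1$ and $\kappa=\varepsilon$. Use it with $t-k$ in place of $t$, and sum over $k$ with weights $e^{-k}$.

This proves (14).

**The closed case.** Here $\Delta=0$ and $R\le t$. So (13) and (14) give $\mathbb EV_i(t)\le C\varepsilon t+C_0$. On the other hand,
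$$\sum_i\lambda_i\mathbb EV_i(t)=\sum_j\mathbb EU_j(t)\ge(t+1)\sum_j\lambda_j-\sum_j\mathbb ED_j(t+1)-C_0.$$
Let $t\to\infty$. Since $\varepsilon$ is arbitrary, (a) follows.

**The open case.** Take $C\varepsilon\le\Delta/2$ and start the route at $i=0$. For large $t$, on every route,
$$-\tfrac\Delta2(t-t_\nu)+C_0\mathbf 1_{t_\nu\le T}\le0.$$
The expected number of visits of the reversed chain to $j$ is $\lambda_j/\lambda_0$, so $\lambda_0\mathbf ER\le M$. By Lemmas 5 and 6, $\mathbb Ex_j(t)\le o(1)$. Thus (13) and (14) give $\lambda_0\mathbb EV_0(t)\le C\varepsilon M$.

Finally, $\lambda_0V_0=\mathbf 1^\top(I-P^\top)U$, so
$$\lambda_0\mathbb EV_0(t)=\sum_j\mathbb EQ_j(t+1)-\sum_j\big(L_j+z_j+p_{j0}\mathbb Ey_j(t)\big).$$
The terms in $z$ and $y$ total at most $3\varepsilon M$. This proves (b), and with it Propositions 4 and 3. ∎

## 6. The local bound

We return to stationary networks in continuous time, under (H1)–(H3). Constants may now depend on $\mathcal S$. The column sums $\sum_jp_{ji}\le K\lambda_i$ are bounded. Define the stationary random measures
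$$\Lambda_i=\alpha_i\,\mathrm{Leb}+\sum_jp_{ji}D_j.$$

Let $S_j(1),S_j(2),\dots$ be the durations of the services that start at $j$ after time $0$. For $T>0$ put
$$N_j=\min\{n:S_j(1)+\dots+S_j(n)>T\}.$$
Then $D_j(0,T]\le N_j$. By (H2), the $N_j$ have uniformly bounded moments of every order. So the $\Lambda_i(0,T]$ are bounded in $L^2$. Hence the $\Lambda_i$ are tight in the vague topology, and their intensities pass to the limit.

**Lemma 9.** *Let $J=\{i_1,\dots,i_k\}$ consist of distinct nodes. Suppose that the laws $F_{i_a}$ converge and that $(\Lambda_{i_a})_a$ converges in law to $(\Lambda^a)_a$. Then the arrival processes at these nodes, with their service times, converge jointly in law. In the limit, given $(\Lambda^a)_a$, the arrival processes are independent Poisson processes with intensity measures $\Lambda^a$. The service times are independent of them and of each other.*

*Proof.* Work on $(0,T]$, with constants depending on $T$ and $k$, and condition on the state at time $0$. Let *entry* $(j,n)$ denote the $n$-th service started at $j$, with $n=0$ for a service in progress at time $0$.

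Generate the destination of each entry from two independent variables. The entry is *marked* $i\in J$ with probability $p_{ji}$, and is otherwise unmarked. It also has a variable $R'_j(n)$, whose law is that of the destination conditioned to lie outside $J$. The true destination is the mark if there is one, and $R'_j(n)$ otherwise.

The *cavity network* consists of the nodes outside $J$. It has the same initial state, external inputs and service times, and always uses $R'$. It is independent of the marks and of the inputs and service times at $J$. With $D'_j$ its departure processes, put, for $i\in J$,
$$\Lambda'_i=\alpha_i\,\mathrm{Leb}+\sum_{j\notin J}p_{ji}D'_j.$$
Let $A'_i$ consist of the external arrivals at $i$ and the cavity departures marked $i$. By Le Cam's inequality, given the cavity network, $(A'_i)_{i\in J}$ is within total variation $k\delta\sum_i\Lambda'_i(0,T]$ of independent Poisson processes with intensities $\Lambda'_i$. It remains to show that $\Lambda_i-\Lambda'_i\to0$ in probability and that $A_i=A'_i$ with high probability.

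A *seed* is an entry $(j,n)$ with $n\le N_j$ that is marked or has $j\in J$. A node outside $J$ becomes *disturbed* when its arrivals in the two networks first differ. This is caused either by a seed or by an entry whose two departure times differ. In the second case the entry's service started, in both networks, no earlier than the disturbance of its own node.

Tracing back, every node disturbed by time $T$ is the end of a *chain* starting at $R'(e)$ for some seed $e$. Here a chain consists of distinct nodes $j_1,\dots,j_g\notin J$ and indices $1\le n_a\le N_{j_a}$, for $a<g$, such that
$$R'_{j_a}(n_a)=j_{a+1},\qquad\sum_{a<g}S_{j_a}(n_a)\le T.$$

Let $\Xi_j$ be the sum of $N_{j_g}+1$ over all chains starting at $j$, with $\Xi_0=0$. By Wald's identity,
$$\mathbb E\sum_{n=1}^{N_j}e^{-sS_j(n)}=\mathbb EN_j\cdot\mathbb Ee^{-sS_j(1)}.$$
By (H2) we can choose $s$ so that this is at most $1/2$ for every $j$. Distinct nodes have independent variables, so $\mathbb E\Xi_j\le Ce^{sT}\sum_g2^{1-g}\le C$. A chain starting at $R'(e)$ cannot use the entry $e$, because its nodes are distinct. Hence also $\mathbb E\,\Xi_{R'(e)}\le C$ for each fixed entry $e$.

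The expected number of seeds with index above $n_0$ is at most $C\max_j\mathbb E(N_j-n_0)^+$. This is uniformly small for large $n_0$, so we may fix $n_0$ and work on the event that there are none. Let $\Xi$ be the sum of $\Xi_{R'(e)}$ over seeds $e$ of index at most $n_0$. Marks are independent of the variables $S$ and $R'$, so $\mathbb E\Xi\le C(n_0+1)$. On our event the total variation of $\Lambda_i-\Lambda'_i$ on $(0,T]$ is at most
$$\delta\Big(2\Xi+\sum_{j\in J}N_j\Big),$$
which tends to zero in probability.

If $A_i\ne A'_i$ for some $i\in J$, there are two possibilities. An entry $(j,n)$ with $j\in J$ and $n\le N_j$ may be marked, which has probability $O(\delta)$. Otherwise some marked entry has different departure times in the two networks. Its node was then disturbed strictly earlier, through a chain from a *different* seed. Marks of different entries are independent, so this has probability at most $k\delta\cdot C(n_0+1)$. ∎

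The inequality in the next lemma, and its proof by convexity, are due to Rolski [11]. We also need the equality case.

**Lemma 10.** *Let $\Lambda$ be a stationary random measure on $\mathbb R$ of intensity $x>0$. Let $F\in\mathcal S$ have mean $m$, with $xm\le1$. Feed a queue with a conditionally Poisson process of intensity $\Lambda$ and independent service times of law $F$. Let $Q^{\Lambda,T}$ be its length at time $0$ when started empty at $-T$, and let $Q^\Lambda$ be the increasing limit as $T\to\infty$. Then*
$$\mathbb EQ^\Lambda\ge L_F(x).$$
*If $xm<1$ and equality holds, then the conditional law of $Q^\Lambda$ given $\Lambda$ is almost surely $\pi_{F,x}$. If in addition $F$ is not arithmetic, then $\Lambda=x\,\mathrm{Leb}$ almost surely.*

*Proof.* Let $\Lambda(t)$ be the right-continuous distribution function with $\Lambda(0)=0$. On $\{\Lambda\ne0\}$ it is almost surely unbounded in both directions. Put $\tau(v)=\inf\{t:\Lambda(t)\ge v\}$. The arrival times are the images under $\tau$ of the points of a unit Poisson process.

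Define the law $\mathbb P^0$ of a random function $f$ on $[0,\infty)$ by
$$\mathbb E^0\varphi(f)=\frac1x\,\mathbb E\int_0^{\Lambda(1)}\varphi\big(\tau(v)-\tau(v-\cdot)\big)\,dv.$$
Suppose each element $v$ of a fluid is present during $[\tau(v-u),\tau(v))$. On $\{\Lambda\neq 0\}$ the amount present is always $u$. Little's law therefore gives $x\,\mathbb E^0f(u)=u\,\mathbb P(\Lambda\ne0)\le u$.

Let $u_1<u_2<\cdots$ be unit Poisson points, let $\Sigma_n=S_1+\dots+S_n$ be independent sums of service times, and put $u_0=\Sigma_0=0$. By Little's law and Lindley's formula,
$$\mathbb EQ^\Lambda=xm+x\,\mathbb E\,\mathbb E^0\sup_{n\ge0}\big[\Sigma_n-f(u_n)\big]\ \ge\ xm+x\,\mathbb E\sup_{n\ge0}\big[\Sigma_n-u_n/x\big]=L_F(x). \tag{15}$$
The inequality is obtained by exchanging $\mathbb E^0$ and the supremum, separately for each realization of $(u_n,S_n)_n$.

Suppose $xm<1$ and equality holds. For almost every realization in which the last supremum is zero, we then have $f(u_1)\ge S_1$, $\mathbb P^0$-almost surely. Given $(u_1,S_1)$ with $u_1>xS_1$, that supremum is zero with probability at least $1-xm>0$. So for $F$-almost every $s$ and almost every $u>xs$, we have $\mathbb P^0(f(u)\ge s)=1$.

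By stationarity, almost surely on $\{\Lambda\neq0\}$, $\tau(v)-\tau(v-u)\ge s$ for almost every $v$. This fails for all $v\in(u,\Lambda(s)]$, so $\Lambda(s)\le u$. Let $u\downarrow xs$ and use $\mathbb E\Lambda(s)=xs$. We get
$$\Lambda(s)=xs\quad\text{almost surely, for $F$-almost every }s. \tag{16}$$

The numbers $s$ with $\Lambda(s)=xs$ almost surely form a subgroup of $\mathbb R$, by stationarity. It is closed because $s\mapsto\Lambda(s)$ is continuous in $L^1$. If $F$ is not arithmetic, it is therefore all of $\mathbb R$.

In every case, $Q^\Lambda\ge n$ exactly when the $n$-th most recent arrival has not left. This happens when, for some $l\ge1$, the service times of the $n$-th to $(n+l-1)$-th most recent arrivals add up to more than the age of the oldest of them. Hence, with $\Pi$ an independent unit Poisson counting process,
$$\mathbb P(Q^\Lambda\ge n\mid\Lambda)=\mathbb P\Big(\exists\,l\ge1:\ \Pi\big(\Lambda(-\Sigma_l,0]\big)\ge n+l-1\ \Big|\ \Lambda\Big).$$
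By (16), $\Lambda(-\Sigma_l,0]=x\Sigma_l$ almost surely. So the conditional law is the same as for $\Lambda=x\,\mathrm{Leb}$. ∎

## 7. Proofs of the theorems

Choose any node $i$ in each network. Pass to a subsequence along which $F_i\to F$, $\theta\lambda_i\to x$ and $\Lambda_i\to\Lambda$ in law. Proposition 3 gives $x\ge1/K$. Also $xm\le1$, because $\theta\lambda_im_i=\mathbb P(Q_i>0)$. By (H2), the first two service moments converge.

Let $Q_i^T\le Q_i$ be the queue length at time $0$ produced by the arrivals in $(-T,0]$ alone. By Lemma 9, $Q_i^T\to Q^{\Lambda,T}$ in law. The required continuity holds because the limiting arrival process has no fixed atoms and is independent of the service times. By Fatou's lemma and Lemma 10,
$$\liminf\mathbb EQ_i\ge\mathbb EQ^\Lambda\ge L_F(x). \tag{17}$$
For every $\varepsilon\in(0,1)$ we have $L_F(x)>L_F((1-\varepsilon)x)$. Since the nodes were arbitrary, it follows that eventually
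$$\mathbb EQ_i\ge L_{F_i}\big((1-\varepsilon)\theta\lambda_i\big)\quad\text{for all }i. \tag{18}$$

**Theorem 1.** Sum (18) and use $\sum_i\mathbb EQ_i=N=\sum_iL_{F_i}(\lambda_i)$. This gives $(1-\varepsilon)\theta\le1$. Together with Proposition 3, it shows that $\theta\to1$. ∎

**Theorem 2(a).** Put $d_i=\mathbb EQ_i-L_{F_i}(\lambda_i)$. By (18), (H4) and $\theta\to1$, we have $\min_id_i\ge-o(1)$. The sum $\sum_id_i$ is zero in the closed case, and at most $o(M)$ in the open case by Proposition 3. Hence $\bar d=M^{-1}\sum_i|d_i|\to0$.

**Parts (b) and (c).** Let $\mathcal T=\{i:|d_i|\le\bar d^{1/2}\}$. Then $|\mathcal T|/M\to1$. Take distinct $i_1,\dots,i_k\in\mathcal T$ and pass to a subsequence as in Lemma 9.

For each of these nodes both inequalities in (17) are equalities. In particular, for $i=i_a$,
$$\limsup\mathbb P(Q_i\ne Q_i^T)\le\limsup\mathbb E(Q_i-Q_i^T)\le\mathbb EQ^{\Lambda^a}-\mathbb EQ^{\Lambda^a,T},$$
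and the right side tends to zero as $T\to\infty$. So $(Q_{i_a})_a$ converges in law to $(Q^{\Lambda^a})_a$.

Given $(\Lambda^a)_a$, these limits are independent. By the equality case of Lemma 10, their conditional laws are the nonrandom M/G/1 laws. Thus their joint law is the product of these laws. Since $\pi_{F,x}$ is continuous in $(F,x)$ under (H2) and (H4), and the subsequence was arbitrary, (b) follows.

If the limiting service laws are not arithmetic, Lemma 10 shows that each $\Lambda^a$ is a nonrandom multiple of Lebesgue measure. Lemma 9 then gives (c).

**Part (d).** Fix $t>0$ and recall that $D_j(0,t]=Q_j(0)+A_j(0,t]-Q_j(t)$. For $j\in\mathcal T$ and large $T$, the argument above shows that with high probability this is determined by the arrivals at $j$ in $(-T,t]$ and their service times. These data are asymptotically independent for distinct nodes of $\mathcal T$. The $D_j(0,t]$ have bounded moments, so their covariances tend to zero uniformly over distinct pairs in $\mathcal T$. For every node $i$, therefore,
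$$\operatorname{Var}\Lambda_i(0,t]\le\frac{K^2}{M^2}\sum_{j,j'}\big|\operatorname{Cov}\big(D_j(0,t],D_{j'}(0,t]\big)\big|\to0.$$
By Lemma 9, (c) holds for all nodes.

To get (b) for all nodes, it suffices to show that $\limsup\mathbb P(Q_i\ne Q_i^T)\to0$ as $T\to\infty$. Pass to a subsequence as at the start of this section and put $\rho=xm<1$. Let $\iota\le\iota^T$ be the idle times in $[-T,0]$ of the true queue and of the queue started empty at $-T$.

By stationarity, $\mathbb E\iota\to(1-\rho)T$. The variable $\iota^T$ converges in law to the idle time of an initially empty M/G/1 queue. That idle time has mean at most $(1-\rho)T+C$, and it exceeds $(1-\rho)T/2$ with probability tending to one as $T\to\infty$. If $Q_i\ne Q_i^T$, then $\iota=0$. Hence
$$\mathbb P(Q_i\ne Q_i^T)\le\mathbb P\Big(\iota^T\le\tfrac{(1-\rho)T}2\Big)+\frac{2\,\mathbb E(\iota^T-\iota)}{(1-\rho)T},$$
and the claim follows. ∎
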